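\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Flat two-phase free boundaries]{A short proof of the regularity of flat
free boundaries in fully nonlinear non-homogeneous two-phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva, Ferrari and Salsa that flat
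free boundaries are $C^{1,\gamma}$ in two-phase problems with a fully
nonlinear operator and a bounded right-hand side. One iteration covers the
degenerate and the non-degenerate case, and no Harnack inequality for the free
boundary problem is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the two-phase problem
\begin{equation}\label{fb}
\begin{cases}
\cF(D^2u)=f & \text{in } \Omega^+(u)\cup\Omega^-(u),\\
(u_\nu^+)^2-(u_\nu^-)^2=1 & \text{on } F(u):=\p\Omega^+(u)\cap\Omega,
\end{cases}
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$. The phases are
$\Omega^+(u)=\{u>0\}$ and $\Omega^-(u)=\{u\le0\}^\circ$, and $u_\nu^\pm$ is the
derivative of $u^\pm$ along the inner normal of $\Omega^\pm(u)$. The function
$f$ is bounded, and continuous in each phase. The operator belongs to the class
$\cE$ defined by $\cF(0)=0$ and
\[
\lambda\|N\|\le\cF(M+N)-\cF(M)\le\Lambda\|N\|
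\]
for symmetric matrices $M,N$ with $N\geq0$, where $0<\lambda\le\Lambda$ are
fixed. It need not be concave or homogeneous.

For $f=0$ the regularity theory goes back to Caffarelli \cite{C1,C2}, and was
carried over to nonlinear operators in \cite{W1,W2,F,AF}. De Silva \cite{D}
treated the one-phase problem with a right-hand side by compactness and
linearization. De Silva, Ferrari and Salsa extended that method to two phases,
first for linear operators \cite{DFS1} and then for \eqref{fb} \cite{DFS2}. We
give a new proof of the main theorem of \cite{DFS2}. Viscosity solutions are
defined in Section \ref{sec:prel}.

\begin{thm}[Flatness implies $C^{1,\gamma}$]\label{main}
Let $u$ be a viscosity solution of \eqref{fb} in $B_1$, with $\Lip(u)\le L$
and $\|f\|_{L^\infty}\le L$. There are $\gamma=\gamma(n,\lambda,\Lambda)>0$ and
$\bar\delta=\bar\delta(n,\lambda,\Lambda,L)>0$ such that, if
\begin{equation}\label{strip}
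B_1\cap\{x_n\le-\delta\}\subset B_1\cap\{u^+=0\}\subset\{x_n\le\delta\}
\end{equation}
with $0\le\delta\le\bar\delta$, then $F(u)$ is a $C^{1,\gamma}$ graph in
$B_{1/2}$, with norm bounded in terms of $n,\lambda,\Lambda,L$.
\end{thm}

In \cite{DFS2} this theorem is also combined with \cite{F} to treat Lipschitz
free boundaries. We have nothing to add to that deduction.

The proof in \cite{DFS2} compares $u$ with $\alpha x_n^+-\beta x_n^-$ and
divides the error in the negative phase by $\beta$. Small values of $\beta$
then require a separate theory. As a result there are two Harnack inequalities,
two improvement of flatness lemmas, and a lemma that passes from one iteration
to the other. The linearized problem is handled with sup-convolutions, almost
everywhere second differentiability, the ABP estimate, and replacements by
solutions of Dirichlet problems. To our knowledge no simpler proof has
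appeared. The survey \cite{FLS} describes the same scheme, and later work on
the linearized problem \cite{SCS,E} follows the same route to the comparison
principle.

We keep the strategy of compactness and linearization from \cite{D,DFS1,DFS2},
and make three changes.

\smallskip
\emph{There is one iteration.} We do not divide by $\beta$, and we impose no
relation between $\alpha$ and $\beta$. This notion of flatness improves whatever
the size of $\beta$. The free boundary condition enters only through Lemma
\ref{slopes}, which recovers $\alpha^2-\beta^2=1$ up to the flatness. The same
lemma gives the linearized condition, and makes a non-degeneracy estimate
unnecessary.

\smallskip
\emph{There is no Harnack inequality for \eqref{fb}.} We pass to upper and lower
relaxed limits, which always exist. They can differ only on $\{x_n=0\}$. The
H\"older estimate for the linearized problem, which is needed in any case, shows
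that they agree there too.

\smallskip
\emph{Solutions of the linearized problem are compared in one variable.}
Maximizing in the tangential variables gives semiconvex functions of $x_n$, and
it suffices to compare their one-sided derivatives at $0$.

\smallskip
Several ingredients have precedents. Our flatness is essentially the hypothesis
of \cite[Theorem 2.1]{DFS2}, which is not iterated there. A small negative phase
is treated much as the small components of a vector-valued solution are in
\cite{DT}. Statements to the effect that a wrong slope forces the free boundary
to move appear in \cite{DSV,FV}. Relaxed limits are due to Barles and Perthame
\cite{BP}. The comparison of one-sided slopes at an interface comes from the
work of Lions and Souganidis on junctions \cite{LS}; see \cite{BC} for its use
together with a tangential regularization. The barrier in Lemma \ref{holder} is
that of \cite[Lemma 3.4]{DFS2}, and the use of tangential difference quotients
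follows \cite{CC,DFS2}. The only results we quote without proof are the
standard facts (P1)--(P4) below, none of which involves a free boundary or an
interface.

Section \ref{sec:prel} contains the definitions, the lemma on slopes, and the
reduction to flat solutions. Section \ref{sec:lin} treats the linearized
problem and Section \ref{sec:imp} the improvement of flatness. Theorem
\ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

We assume $L\ge1$, and call a constant \emph{universal} if it depends only on
$n,\lambda,\Lambda,L$. We write $x=(x',x_n)$, $T=\{x_n=0\}$ and
$B_r^\pm=B_r\cap\{\pm x_n>0\}$. The Pucci operators with constants
$\lambda/n,\Lambda$ are denoted by $\cM^\pm$, so that $\cM^-\le\cF\le\cM^+$ for
$\cF\in\cE$. With $m=n^2\Lambda/\lambda$ we have, for $x\neq0$,
\begin{equation}\label{radial}
\cM^-(D^2|x|^{-m})=m\Big(\frac\lambda n(m+1)-\Lambda(n-1)\Big)|x|^{-m-2}>0 .
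\end{equation}

The class $\cE$ is compact for locally uniform convergence. It is invariant
under orthogonal changes of variables and under $\cF\mapsto\cF(t\,\cdot)/t$,
$t\ne0$. In particular $u(rx)/r$ solves a problem of the form \eqref{fb}, with
right-hand side $rf(rx)$.

Let $S^*(K)$ be the class of continuous functions with $\cM^+(D^2z)\ge-K$ and
$\cM^-(D^2z)\le K$ in the viscosity sense. We use the following facts.

\begin{itemize}
\item[(P1)] The Krylov--Safonov Harnack inequality and interior H\"older
estimate hold in $S^*(K)$. Viscosity inequalities are preserved under locally
uniform convergence of the functions, operators and right-hand sides
\cite[Theorem 4.3, Propositions 4.10 and 2.9]{CC}.
\item[(P2)] If $\cF\in\cE$, the difference of two viscosity solutions of
$\cF(D^2z)=0$ belongs to $S^*(0)$ \cite[Theorem 5.3]{CC}.
\item[(P3)] Let $z\in S^*(K)$ in $B_\rho^+$ be continuous up to $T$, with
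$C^{1,\mu}$ boundary values on $T$. Then $z(x)=z(0)+a\cdot x+O(|x|^{1+\mu'})$
for some $a\in\R^n$, where $\mu'=\mu'(n,\lambda,\Lambda,\mu)\in(0,\mu)$
\cite[Theorem 1.1]{SS}.
\item[(P4)] Let $0<\mu<1$ and $0<s\le1$. Let $\varphi$ be a bounded function on
an interval, whose quotients $(\varphi(\cdot+h)-\varphi)/|h|^s$ are bounded in
$C^\mu$ uniformly in $h$. Then $\varphi\in C^{s+\mu}$ if $s+\mu<1$, and
$\varphi$ is Lipschitz if $s+\mu>1$, with corresponding bounds
\cite[Lemma 5.6]{CC}.
\end{itemize}

\begin{defn}\label{defsol}
A \emph{strict subsolution} in an open set is a continuous function $v$, of class
$C^2$ up to $F(v)$ from either side, with $\cF(D^2v)>f$ in both its phases and
$(v_\nu^+)^2-(v_\nu^-)^2>1$ on $F(v)$. A \emph{strict supersolution} satisfies
the opposite inequalities and $v_\nu^+\ne0$. It may also vanish identically in
its negative phase, in which case no inequality is required there.

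A continuous function $u$ is a \emph{viscosity solution} of \eqref{fb} if it
solves the equation in $\Omega^\pm(u)$ in the viscosity sense, and near no point
of $F(u)$ is it touched at that point from below by a strict subsolution or from
above by a strict supersolution.
\end{defn}

\begin{rem}
This is the definition of \cite{DFS2}. Supersolutions with $v^-\equiv0$ are not
mentioned explicitly there, but they are used (in the proof of Lemma 2.4 of that
paper), and they are part of the usual definition \cite{FLS}. They cannot be
omitted. Otherwise a small positive harmonic function in a nearly flat convex
wedge, vanishing on its sides and extended by zero, would count as a solution.
\end{rem}

We use the free boundary condition only in the following form. Let
$x_0\in F(u)$, let $d$ be smooth with $d(x_0)=0$ and $\nabla d(x_0)\ne0$, and
let $\alpha,\beta\ge0$. Then
\begin{equation}\label{test}
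\begin{aligned}
u\ge\alpha d^+-\beta d^-\ \text{ near }x_0\quad&\Longrightarrow\quad
(\alpha^2-\beta^2)|\nabla d(x_0)|^2\le1,\\
u\le\alpha d^+-\beta d^-\ \text{ near }x_0\quad&\Longrightarrow\quad
(\alpha^2-\beta^2)|\nabla d(x_0)|^2\ge1.
\end{aligned}
\end{equation}
Indeed, if the first implication failed, then for small $\sigma>0$ and large $K$
the function $(\alpha-\sigma)d^+-(\beta+\sigma)d^-+Kd^2$ would be a strict
subsolution near $x_0$ touching $u$ from below. For the second use
$(\alpha+\sigma)d^+-(\beta-\sigma)d^--Kd^2$ if $\beta>0$, and
$(\alpha+\sigma)d^+-K(d^+)^2$ if $\beta=0$.

Next we recall the classical exterior ball estimate.

\begin{lem}\label{barrier}
Let $0<\rho\le1$, let $O$ be an open set with an exterior ball of radius
$\rho/8$ at every boundary point, and let $y\in\p O$. Suppose that
$z\in C(\ol O\cap B_\rho(y))$ satisfies $z\le K$, $z\le0$ on $\p O$, and
$\cM^+(D^2z)\ge-K$ in $O\cap\{z>0\}$, where $K>0$. Then
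\[
z\le CK\rho^{-1}\dist(\cdot,\p O)\quad\text{in }O\cap B_{\rho/8}(y),
\qquad C=C(n,\lambda,\Lambda).
\]
\end{lem}

\begin{proof}
By scaling let $\rho=1$. Given $x\in O\cap B_{1/8}(y)$, take an exterior ball
$B_{1/8}(x^*)$ at a point of $\p O$ nearest to $x$. Consider
$\psi=CK(8^m-|\cdot-x^*|^{-m})$ in $O\cap B_{1/4}(x^*)$, a set which contains
$x$ and is compactly contained in $B_1(y)$. For large $C$ we have $\psi\ge0$ and
$\cM^+(D^2\psi)<-K$ in this set, by \eqref{radial}, and $\psi\ge z$ on its
boundary. Hence $z-\psi$ has no positive maximum, and $z(x)\le\psi(x)$.
\end{proof}

The following lemma is a version of \eqref{test} that is stable under errors of
size $\eps$.

\begin{lem}[Slopes]\label{slopes}
Let $u$ solve \eqref{fb} in $B_1$, with $0\in F(u)$ and
$\|f\|_{L^\infty}\le\eps$, where $\eps>0$ is universally small. Let
$\alpha,\beta$ be real numbers with $|\alpha|,|\beta|\le L+3$.
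\begin{itemize}
\item[(a)] Suppose that $x_n\le\eps$ on $\{u\le0\}$, that $u\ge\alpha x_n-\eps$
on $\{u>0\}$, and that $u\ge\beta x_n-\eps$ on $\{u\le0\}$. Then
$(\alpha^+)^2-(\beta^+)^2\le1+C\eps$.
\item[(b)] Suppose that $x_n\ge-\eps$ on $\{u>0\}$, that $u\le\alpha x_n+\eps$
on $\{u>0\}$, and that $u\le\beta x_n+\eps$ on $\{u\le0\}$. Then
$(\alpha^+)^2-(\beta^+)^2\ge1-C\eps$.
\end{itemize}
Here $C$ is universal.
\end{lem}

\begin{proof}
In both cases the hypotheses persist when a negative slope is replaced by $0$
and $\eps$ by $(L+4)\eps$. So we may assume $\alpha,\beta\ge0$.

(a) On $\{u\le0\}$ the function $x_n-16\eps|x'|^2$ is at most $\eps$ and
vanishes at $0$. It is nonnegative only where $|x'|\le1/4$ and
$0\le x_n\le\eps$. So it attains its maximum $t\in[0,\eps]$ at a point $x_0$ of
this region. Set $d=x_n-16\eps|x'|^2-t$. Then $u>0$ in $\{d>0\}$, hence $u\ge0$
on $\{d=0\}$ and $x_0\in F(u)$. Moreover $|d-x_n|+\|D^2d\|\le C\eps$ and
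$\dist(\cdot,\{d=0\})\le|d|$.

Apply Lemma \ref{barrier} in $B_{1/2}(x_0)$, with $K=C\eps$, to $\alpha d-u$ in
$\{d>0\}$ and to $\beta d-u$ in $\{d<0\}$. This is allowed because $\{d>0\}$
lies in $\Omega^+(u)$, while the points of $\{d<0\}$ where $\beta d-u>0$ lie in
$\{u<0\}\subset\Omega^-(u)$. We obtain
\[
u\ge(\alpha-C\eps)^+d^+-(\beta+C\eps)d^-\quad\text{near }x_0 .
\]
Since $|\nabla d|=1+O(\eps)$, the conclusion follows from \eqref{test}.

(b) Let $x_n+16\eps|x'|^2$ attain its minimum $t\in[-\eps,0]$ over
$\Omega^+(u)\cup F(u)$ at $x_0$, and set $d=x_n+16\eps|x'|^2-t$. Now
$\{d<0\}\subset\Omega^-(u)$, $u\le0$ on $\{d=0\}$, and $x_0\in F(u)$. Apply Lemma
\ref{barrier} to $u-\beta d$ in $\{d<0\}$, and to $u-\alpha d$ in $\{d>0\}$,
where this function is positive only at points of $\Omega^+(u)$. Then
\[
u\le(\alpha+C\eps)d^+-(\beta-C\eps)^+d^-\quad\text{near }x_0,
\]
and \eqref{test} applies again.
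\end{proof}

\begin{defn}\label{defflat}
A solution $u$ with $0\in F(u)$ is \emph{$\eps$-flat in $B_r$}, in the direction
of the unit vector $\nu$, if for some real numbers $\alpha,\beta$
\[
\begin{aligned}
x\cdot\nu&\ge-\eps r, & |u-\alpha\,x\cdot\nu|&\le\eps r
 &&\text{on }B_r\cap\{u>0\},\\
x\cdot\nu&\le\eps r, & |u-\beta\,x\cdot\nu|&\le\eps r
 &&\text{on }B_r\cap\{u\le0\}.
\end{aligned}
\]
\end{defn}

If $\eps<1$ and $\Lip(u)\le L$, letting $x\to\pm r\nu$ shows that
$\alpha,\beta\in[-\eps,L+\eps]$. Since the two slopes are unrelated, the
reduction to flat solutions does not use the free boundary condition.

\begin{lem}\label{start}
For each $\eps\in(0,1)$ there are $\bar\delta,\rho_0>0$, depending only on
$\eps,n,\lambda,\Lambda,L$, with the following property. If $u$ is as in Theorem
\ref{main} and $x_0\in F(u)\cap B_{3/4}$, then $u(x_0+\cdot)$ is $\eps$-flat in
$B_r$ in the direction $e_n$, for some $r\in[\rho_0,\eps^2/(4L)]$.
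\end{lem}

\begin{proof}
Otherwise there are translates $u_k$ of solutions with $\delta=\delta_k\to0$,
which are not $\eps$-flat in the direction $e_n$ for any
$r\in[1/k,\eps^2/(4L)]$. They are defined in $B_{1/4}$, vanish at $0$, are
positive for $x_n>2\delta_k$ and nonpositive for $x_n<-2\delta_k$. A subsequence
converges uniformly to a Lipschitz function $u_\infty$, which vanishes on $T$ and
belongs to $S^*(L)$ in $B_{1/4}^\pm$. By (P3),
$u_\infty=\alpha x_n^+-\beta x_n^-+o(|x|)$ for some $\alpha,\beta$. Fix
$r<\eps^2/(4L)$ so that the error is at most $\eps r/2$ in $B_r$. Then $u_k$ is
$\eps$-flat in $B_r$ in the direction $e_n$ for large $k$, a contradiction.
\end{proof}

\section{The linearized problem}\label{sec:lin}

Let $\cG^\pm\in\cE$ and $0<b<1$. We consider the transmission problem
\begin{equation}\label{TP}
\cG^\pm(D^2z)=0\quad\text{in }B_1^\pm,\qquad
\p_nz(x',0+)=b\,\p_nz(x',0-)\quad\text{on }T\cap B_1 .
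\end{equation}
Continuity across $T$ will not be assumed. By a \emph{pair} we mean bounded
functions $\ul z\le\ol z$ on a ball centered on $T$, respectively lower and upper
semicontinuous, which coincide off $T$. Their common value is denoted by $z$. A
continuous function $z$ is identified with the pair $(z,z)$. From now on $\ell$
denotes an affine function of $x'$.

\begin{defn}\label{defTP}
A pair solves \eqref{TP} if $\cG^\pm(D^2z)=0$ in $B_1^\pm$ in the viscosity sense
and, at every $x_0\in T\cap B_1$,
\[
\begin{aligned}
\ol z\le\ell+px_n^+-qx_n^-+o(|x-x_0|),\quad\ell(x_0)=\ol z(x_0)
\quad&\Longrightarrow\quad p\ge bq,\\
\ul z\ge\ell+px_n^+-qx_n^-+o(|x-x_0|),\quad\ell(x_0)=\ul z(x_0)
\quad&\Longrightarrow\quad p\le bq.
\end{aligned}
\]
\end{defn}

The aim of this section is the following result.

\begin{thm}\label{linreg}
If $(\ul z,\ol z)$ solves \eqref{TP}, then $\ul z=\ol z$ in $B_1$. The
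restriction of this function to $T$ is $C^{1,\mu}$ near $0$, where
$\mu=\mu(n,\lambda,\Lambda)\in(0,1)$.
\end{thm}

Let $\cH$ be the class of pairs such that $z\in S^*(0)$ off $T$ and, for
$x_0\in T$ and $\phi\in C^2$,
\begin{itemize}
\item if $\ol z-\phi$ has a local maximum at $x_0$ and
$\cM^+(D^2\phi(x_0))<0$, then $\p_n\phi(x_0)\ge0$;
\item if $\ul z-\phi$ has a local minimum at $x_0$ and
$\cM^-(D^2\phi(x_0))>0$, then $\p_n\phi(x_0)\le0$.
\end{itemize}
Solutions of \eqref{TP} belong to $\cH$: take $p=q=\p_n\phi(x_0)$ and use $b<1$.
The class $\cH$ is invariant under dilations, translations along $T$, addition of
constants and multiplication by real numbers.

\begin{lem}\label{holder}
If $(\ul z,\ol z)\in\cH$ in $B_1$, then $\ul z=\ol z$ and
$\|z\|_{C^\mu(B_{1/2})}\le C\|z\|_{L^\infty(B_1)}$, with $\mu$ and $C$ depending
only on $n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Suppose that $0\le\ul z\le\ol z\le1$ and $z(\bar x)\ge1/2$, where $\bar x=e_n/4$.
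By the Harnack inequality in $B_1^+$, $z\ge c>0$ on $\ol B_{1/8}(\bar x)$. In the
annulus $1/8<|x-\bar x|<2/3$ let
\[
\phi=c\,8^{-m}\big(|x-\bar x|^{-m}-(2/3)^{-m}\big).
\]
Then $\cM^-(D^2\phi)>0$, and $\p_n\phi>0$ on $T$. So $\ul z-\phi$ has no interior
local minimum, on $T$ or off it. As $\ul z\ge\phi$ on the boundary of the annulus,
the same holds inside. Hence $\ul z\ge c'>0$ in $B_{1/4}$. If $z(\bar x)<1/2$, the
same argument for $(1-\ol z,1-\ul z)$ gives $\ol z\le1-c'$ in $B_{1/4}$.

By scaling, for balls $B_r(x_0)\subset B_1$ centered on $T$, the quantity
$\sup_{B_r(x_0)}\ol z-\inf_{B_r(x_0)}\ul z$ decreases by the factor $1-c'$ when
$r$ is divided by $4$. Thus $\ul z=\ol z$ on $T$, and the H\"older estimate holds
at the points of $T$. Together with the interior estimate in (P1), this proves
the lemma.
\end{proof}

\begin{prop}\label{diff}
If $z_1,z_2$ are continuous solutions of \eqref{TP}, then $z_1-z_2\in\cH$.
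\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{linreg}]
By Lemma \ref{holder}, $\ul z=\ol z=z$ is locally $C^\mu$. Decrease $\mu$ so that
$1/\mu$ is not an integer. Suppose that, near $0$, $z$ is uniformly $C^{0,s}$
along lines parallel to $T$, with $0<s\le1$. For unit vectors $e\in T$ and small
$h$, the quotients $(z(\cdot+he)-z)/|h|^s$ are then uniformly bounded near $0$,
and they belong to $\cH$ by Proposition \ref{diff}. By Lemma \ref{holder} they are
bounded in $C^\mu$ in a smaller neighborhood of $0$. By (P4) we may replace $s$ by
$\min\{s+\mu,1\}$. Starting from $s=\mu$, we reach $s=1$ in finitely many steps.
For $s=1$ the bound on the quotients says that the tangential derivatives of $z$
exist and are $C^\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diff}]
By (P2), $z_1-z_2\in S^*(0)$ off $T$. Since $z_1$ and $z_2$ can be exchanged, it
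suffices to exclude a local maximum of $z_1-z_2-\phi$ at $x_0\in T$ with
$\cM^+(D^2\phi(x_0))<0$ and $\p_n\phi(x_0)<0$. Add $|x-x_0|^4$ to $\phi$. We may
then assume that the maximum is strict over a small ball $\ol B_\rho(x_0)$ on which
both inequalities hold.

Let $(x_j,h_j)$ maximize
\[
z_1(x)-z_2(x+h)-\phi(x)-j|h|^2\quad\text{over }x\in\ol B_\rho(x_0),\
h\in T\cap\ol B_\rho .
\]
Then $(x_j,h_j)\to(x_0,0)$ as $j\to\infty$. Fix $j$ so large that the maximum is
interior. By (P2), $z_1-z_2(\cdot+h_j)\in S^*(0)$ off $T$, and therefore
$x_j\in T$. Set $s=\p_n\phi(x_j)<0$.

For $\xi,\eta\in\R^{n-1}$ and $t\in\R$, take $x=x_j+(\xi,t)$ and
$x+h=x_j+h_j+(\eta,t)$, and expand $\phi(x)+j|h|^2$ to first order. For some
$K,\tau>0$ we obtain
\begin{equation}\label{split}
Z_1(\xi,t)+Z_2(\eta,t)\le st+K(|\xi|^2+|\eta|^2+t^2)
\quad\text{for }|\xi|,|\eta|,|t|\le\tau .
\end{equation}
Here $Z_1$ and $Z_2$ are $z_1(x_j+\cdot)$ and $-z_2(x_j+h_j+\cdot)$, each minus an
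affine function of the tangential variables, and $Z_1(0)=Z_2(0)=0$. Near $0$, each
$Z_i$ solves a problem of the form \eqref{TP} with the same $b$. Define the
continuous functions
\[
U_i(t)=\max_{|\xi|\le\tau}\big(Z_i(\xi,t)-2K|\xi|^2\big),\qquad i=1,2 .
\]
By \eqref{split}, $Z_i(\xi,0)\le K|\xi|^2$. Hence $U_i(0)=0$, and for small $|t|$
the maximum is attained in $|\xi|<\tau$.

If a $C^2$ function $\psi$ touches $U_i$ from above at a small $t\ne0$, then
$\psi(t)+2K|\xi|^2$ touches $Z_i$ from above at a point off $T$. It follows that
$\psi''(t)\ge-2C$, with $C=C(n,\lambda,\Lambda,K)$. Thus $U_i+Ct^2$ is convex on
each side of $0$, for small $|t|$. Consequently the one-sided derivatives
\[
p_i=U_i'(0+)\in[-\infty,\infty),\qquad q_i=U_i'(0-)\in(-\infty,\infty]
\]
exist. For all real $p>p_i$ and $q<q_i$ we have
$Z_i(\xi,t)\le pt^+-qt^-+2K|\xi|^2$ near $0$, so $p\ge bq$. As $b>0$, the numbers
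$p_i,q_i$ are finite and $p_i\ge bq_i$.

Finally, \eqref{split} gives $U_1+U_2\le st+Kt^2$, whence
$p_1+p_2\le s\le q_1+q_2$. Therefore
\[
s\ge p_1+p_2\ge b(q_1+q_2)\ge bs,
\]
which is impossible since $s<0$ and $b<1$.
\end{proof}

\section{Improvement of flatness}\label{sec:imp}

Let $\mu$ be the exponent of Theorem \ref{linreg}, let $\mu'$ correspond to it in
(P3), and set $\gamma=\mu'/2<1/2$.

\begin{lem}[Improvement of flatness]\label{improve}
There are universal $\bar\eps,\bar r>0$ with the following property. Let $u$ solve
\eqref{fb} in $B_1$, with $\Lip(u)\le L$ and $0\in F(u)$. If $u$ is $\eps$-flat in
$B_1$ and $\|f\|_{L^\infty}\le\eps^2$, with $0<\eps\le\bar\eps$, then $u$ is
$\eps r^\gamma$-flat in $B_r$ for some $r\in[\bar r,1/2]$.
\end{lem}

\begin{proof}
Suppose not. Then there are $\eps_k\to0$ and solutions $u_k$, with operators
$\cF_k\in\cE$ and $\|f_k\|_{L^\infty}\le\eps_k^2$, such that $u_k$ is
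$\eps_k$-flat in $B_1$ in the direction $e_n$, but is not $\eps_kr^\gamma$-flat in
$B_r$ for any $r\in[1/k,1/2]$.

\medskip
\textbf{Step 1 -- Compactness.} By Lemma \ref{slopes}, after changing the slopes
$\alpha_k,\beta_k$ by $O(\eps_k)$ we have
\[
0\le\beta_k\le L+1,\qquad\alpha_k=\sqrt{1+\beta_k^2}.
\]
The functions
\[
\begin{aligned}
v_k&=(u_k-\alpha_kx_n)/\eps_k&&\text{on }\{u_k>0\}\cup F(u_k),\\
w_k&=(u_k-\beta_kx_n)/\eps_k&&\text{on }\{u_k\le0\},\\
g_k&=-x_n/\eps_k&&\text{on }F(u_k)
\end{aligned}
\]
are uniformly bounded, and
\begin{equation}\label{onF}
v_k=\alpha_kg_k,\qquad w_k=\beta_kg_k\qquad\text{on }F(u_k).
\end{equation}
In the respective phases, $v_k$ and $w_k$ solve an equation with operator
$\cG_k=\cF_k(\eps_k\,\cdot)/\eps_k\in\cE$ and right-hand side $f_k/\eps_k$, which
is bounded by $\eps_k$. By (P1) we may assume that $\alpha_k\to\alpha\geq1$,
$\beta_k\to\beta\ge0$, $\cG_k\to\cG\in\cE$, and that $v_k\to v$ in $B_1^+$ and
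$w_k\to w$ in $B_1^-$ locally uniformly. Then $\cG(D^2v)=0$ and $\cG(D^2w)=0$.

Define the relaxed limits
\[
\ol v(x)=\limsup_{k\to\infty,\ y\to x}v_k(y),\qquad
\ul v(x)=\liminf_{k\to\infty,\ y\to x}v_k(y),
\]
where $y$ ranges over the domain of $v_k$, and likewise $\ol w,\ul w,\ol g,\ul g$.
They are semicontinuous functions on $B_1\cap\{x_n\ge0\}$, $B_1\cap\{x_n\le0\}$
and $B_1\cap T$ respectively. Off $T$ we have $\ul v=\ol v=v$ and $\ul w=\ol w=w$.
If a relaxed limit satisfies a strict inequality with a continuous function on a
compact set, from above for an upper limit or from below for a lower one, then so
do the terms of the sequence for large $k$.

\medskip
\textbf{Step 2 -- Boundary values.} We claim that
\begin{equation}\label{trace}
\ol v=\alpha\ol g,\quad\ul v=\alpha\ul g,\quad
\ol w=\beta\ol g,\quad\ul w=\beta\ul g\qquad\text{on }T\cap B_1.
\end{equation}
The four proofs are alike, and we give the third. By \eqref{onF},
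$\ol w\ge\beta\ol g$. Let $x_0\in T\cap B_1$ and $c>\beta\ol g(x_0)$. For some
small $\rho$ and all large $k$, we have $w_k<c$ on $F(u_k)\cap B_{2\rho}(x_0)$.
Hence $(w_k-c)^+$, extended by zero to $\{u_k>0\}$, is continuous in
$B_{2\rho}(x_0)$. It vanishes for $x_n\ge\eps_k$, and satisfies
$\cM^+(D^2\,\cdot\,)\ge-\eps_k$ where it is positive. Lemma \ref{barrier}, with
$O=\{x_n<\eps_k\}$ and $y=x_0+\eps_ke_n$, gives
\[
w_k\le c+C(\eps_k-x_n)\quad\text{on }\{u_k\le0\}\cap B_{\rho/16}(x_0),
\]
with $C$ independent of $k$. So $\ol w(x_0)\le c$, and the claim follows.

\medskip
\textbf{Step 3 -- Limiting solution.} We begin with a computation that will be
used twice. Let $x_0\in T\cap B_1$, let $\ell$ be an affine function of $x'$, and
let $p,q\in\R$. Suppose that $y_k\in F(u_k)$, $y_k\to x_0$ and
$g_k(y_k)\to\ell(x_0)$. Set
\[
\nu_k=\frac{e_n+\eps_k\nabla\ell}{|e_n+\eps_k\nabla\ell|},\quad
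h_k(x)=(x-y_k)\cdot\nu_k,\quad
\alpha_k'=\alpha_k+\eps_kp,\quad\beta_k'=\beta_k+\eps_kq .
\]
Then $h_k=x_n+\eps_k\ell+o(\eps_k)$, and so, uniformly as $k\to\infty$,
\begin{equation}\label{dict}
\begin{aligned}
(u_k-\alpha_k'h_k)/\eps_k&=v_k-\alpha\ell-px_n+o(1)&&\text{on }\{u_k>0\},\\
(u_k-\beta_k'h_k)/\eps_k&=w_k-\beta\ell-qx_n+o(1)&&\text{on }\{u_k\le0\},\\
-h_k/\eps_k&=g_k-\ell+o(1)&&\text{on }F(u_k).
\end{aligned}
\end{equation}
Bounds for $h_k$ on $F(u_k)$ pass to the phases. Namely, if
$\ol B_{2\rho}(x_0)\subset B_1$, then for large $k$ and any $s\ge0$
\begin{equation}\label{phases}
\begin{aligned}
h_k\le s\ \text{ on }F(u_k)\cap B_{2\rho}(x_0)\ &\Longrightarrow\
h_k\le s\ \text{ on }\{u_k\le0\}\cap B_\rho(y_k),\\
h_k\ge-s\ \text{ on }F(u_k)\cap B_{2\rho}(x_0)\ &\Longrightarrow\
h_k\ge-s\ \text{ on }\{u_k>0\}\cap B_\rho(y_k).
\end{aligned}
\end{equation}
Indeed, a point with $u_k\le0$ and $h_k>0$ has $x_n=O(\eps_k)$. Moving it upward by
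$O(\eps_k)$ we meet $F(u_k)$, and $h_k$ does not decrease. The second line is
symmetric.

\smallskip
\emph{Claim. If $\ell(x_0)=\ul g(x_0)$ and}
\[
\ul v\ge\alpha\ell+px_n+o(|x-x_0|),\qquad
\ul w\ge\beta\ell+qx_n+o(|x-x_0|),
\]
\emph{then $\alpha p\le\beta q$. The same holds for $\ol g,\ol v,\ol w$, with all
inequalities reversed.}

\smallskip
By \eqref{trace} we also have $\ul g\ge\ell+o(|x-x_0|)$. Along a subsequence there
are points $y_k$ as above, by the definition of $\ul g(x_0)$. Given
$\sigma\in(0,1)$, fix $\rho$ so small that the three error terms exceed
$-\sigma\rho/2$ in $\ol B_{2\rho}(x_0)$. For large $k$, the three quantities in
\eqref{dict} are then at least $-\sigma\rho$ in $B_{2\rho}(x_0)$. In view of
\eqref{phases}, the solution $u_k(y_k+\rho x)/\rho$ satisfies the hypotheses of
Lemma \ref{slopes}(a) in the direction $\nu_k$, with $\eps=\sigma\eps_k$ and slopes
$\alpha_k',\beta_k'$. Since $t\mapsto(t^+)^2$ is $C^{1,1}$ and
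$\alpha_k^2-\beta_k^2=1$, we get
\[
1+2\eps_k(\alpha p-\beta q)+o(\eps_k)
=((\alpha_k')^+)^2-((\beta_k')^+)^2\le1+C\sigma\eps_k .
\]
Let $k\to\infty$ and then $\sigma\to0$. The reversed statement follows in the same
way from Lemma \ref{slopes}(b). This proves the Claim.

\smallskip
We now produce a pair $(\ul z,\ol z)$ which solves a problem of the form \eqref{TP}
and equals $(\ul g,\ol g)$ on $T$.

If $\beta>0$, let $\ol z=\ol v/\alpha$ for $x_n\ge0$ and $\ol z=\ol w/\beta$ for
$x_n\le0$, and define $\ul z$ likewise. This is consistent by \eqref{trace}. The
Claim, applied with $\alpha p$ and $\beta q$ in place of $p$ and $q$, gives the
condition of Definition \ref{defTP} with $b=\beta^2/\alpha^2\in(0,1)$.

If $\beta=0$, then $\alpha=1$, and by \eqref{trace} $w$ vanishes continuously on
$T$. By Lemma \ref{barrier}, $|w|\le C|x_n|$ near each point of $T\cap B_1$. So the
hypothesis on $w$ in the Claim always holds for some $q$, and the conclusion reads
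$p\le0$ (respectively $p\ge0$). Let $(\ul z,\ol z)$ be the even extension of
$(\ul v,\ol v)$. The tests of Definition \ref{defTP} give $p\ge0\ge q$ from above
and $p\le0\le q$ from below. Thus this pair solves \eqref{TP} with $b=1/2$, where
$\cG^+=\cG$ and $\cG^-$ is its reflection.

\medskip
\textbf{Step 4 -- Contradiction.} By Theorem \ref{linreg}, $\ul g=\ol g=:g$, and $g$
is $C^{1,\mu}$ near $0$. Also $g(0)=0$, because $0\in F(u_k)$. By \eqref{trace}, $v$
and $w$ are continuous up to $T$, with boundary values $\alpha g$ and $\beta g$. Let
$\ell=\nabla g(0)\cdot x'$. By (P3) there are $p,q\in\R$ such that the functions
\[
v-\alpha\ell-px_n,\qquad w-\beta\ell-qx_n,\qquad g-\ell
\]
are $O(|x|^{1+2\gamma})$ on their domains. Fix $r<1/4$ so small that all three are
less than $r^{1+\gamma}/2$ in absolute value in $\ol B_{2r}$. Apply \eqref{dict} and
\eqref{phases} with $x_0=y_k=0$, $\rho=r$ and $s=\eps_kr^{1+\gamma}$. They show that,
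for large $k$, $u_k$ is $\eps_kr^\gamma$-flat in $B_r$, with direction $\nu_k$ and
slopes $\alpha_k',\beta_k'$. This is a contradiction once $1/k\le r$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps\le\bar\eps$ be a small universal constant, to be fixed below. Take
$\bar\delta,\rho_0$ from Lemma \ref{start}, and decrease $\bar\delta$ so that
$2\bar\delta<\rho_0$. Let $x_0\in F(u)\cap B_{3/4}$, and translate $x_0$ to the
origin. Then $u$ is $\eps$-flat in $B_{r_0}$ in the direction $\nu_0=e_n$, where
$\rho_0\le r_0\le\eps^2/(4L)$.

By induction, Lemma \ref{improve} gives radii with $\bar r\le r_{j+1}/r_j\le1/2$ and
unit vectors $\nu_j$ such that $u$ is $\eps_j$-flat in $B_{r_j}$ in the direction
$\nu_j$, where
\[
\eps_j=\eps(r_j/r_0)^\gamma .
\]
The lemma applies at each step to $u(r_jx)/r_j$, whose right-hand side is bounded by
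$Lr_j\le\eps^2r_j/r_0\le\eps_j^2$.

Let $x\in B_{r_{j+1}}$ be a positive multiple of $\nu_j-\nu_{j+1}$. Then
\[
x\cdot\nu_j=-x\cdot\nu_{j+1}=\tfrac12|x|\,|\nu_j-\nu_{j+1}| .
\]
This number is at most $\eps_jr_j$ if $u(x)\le0$, and at most $\eps_{j+1}r_{j+1}$ if
$u(x)>0$. Hence $|\nu_j-\nu_{j+1}|\le2\eps_j/\bar r$, and $\nu_j$ converges to a unit
vector $\nu(x_0)$ with $|\nu(x_0)-\nu_j|\le C\eps_j$. Moreover
$|x\cdot\nu_j|\le\eps_jr_j$ on $F(u)\cap B_{r_j}$. In the original coordinates we
conclude that $|\nu(x_0)-e_n|\le C\eps$ and
\begin{equation}\label{final}
|(x-x_0)\cdot\nu(x_0)|\le C\eps\rho_0^{-\gamma}|x-x_0|^{1+\gamma}
\quad\text{for }x\in F(u)\cap B_{\rho_0}(x_0),
\end{equation}
where $C$ is universal and independent of $\eps$.

Fix $\eps$ so that $C\eps\le1/4$. Then $|(x-x_0)\cdot e_n|\le\frac12|x-x_0|$ for the
points in \eqref{final}. By \eqref{strip} and $2\bar\delta<\rho_0$, every vertical line
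over $\{|x'|<2/3\}$ meets $F(u)$ exactly once. So over this disc $F(u)$ is the graph of
a Lipschitz function $\varphi$. By \eqref{final}, near each point $x_0'$ the function
$\varphi$ differs from an affine function by at most $C|x'-x_0'|^{1+\gamma}$, with a
universal constant and in a ball of universal radius. Therefore $\varphi$ is
$C^{1,\gamma}$ in $\{|x'|\le1/2\}$, with universal norm.
\end{proof}

\begin{thebibliography}{DFS2}

\bibitem[AF]{AF} R. Argiolas, F. Ferrari, \emph{Flat free boundaries regularity in
two-phase problems for a class of fully nonlinear elliptic operators with variable
coefficients}, Interfaces Free Bound. 11 (2009), 177--199.

\bibitem[BC]{BC} G. Barles, E. Chasseigne, \emph{An illustrated guide of the modern
approaches of Hamilton--Jacobi equations and control problems with discontinuities},
arXiv:1812.09197.

\bibitem[BP]{BP} G. Barles, B. Perthame, \emph{Discontinuous solutions of
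deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21
(1987), 557--579.

\bibitem[C1]{C1} L. A. Caffarelli, \emph{A Harnack inequality approach to the
regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$},
Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem[C2]{C2} L. A. Caffarelli, \emph{A Harnack inequality approach to the
regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure
Appl. Math. 42 (1989), 55--78.

\bibitem[CC]{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic
equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem[D]{D} D. De Silva, \emph{Free boundary regularity for a problem with right
hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DFS1]{DFS1} D. De Silva, F. Ferrari, S. Salsa, \emph{Two-phase problems with
distributed sources: regularity of the free boundary}, Anal. PDE 7 (2014), 267--310.

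\bibitem[DFS2]{DFS2} D. De Silva, F. Ferrari, S. Salsa, \emph{Free boundary regularity
for fully nonlinear non-homogeneous two-phase problems}, J. Math. Pures Appl. 103
(2015), 658--694. Numbering refers to arXiv:1304.0406.

\bibitem[DSV]{DSV} G. De Philippis, L. Spolaor, B. Velichkov, \emph{Regularity of the
free boundary for the two-phase Bernoulli problem}, Invent. Math. 225 (2021), 347--394.

\bibitem[DT]{DT} D. De Silva, G. Tortone, \emph{Improvement of flatness for vector
valued free boundary problems}, arXiv:1909.01290.

\bibitem[E]{E} I. U. Erneta, \emph{Fully nonlinear oblique transmission problems:
Well-posedness}, arXiv:2606.14856.

\bibitem[F]{F} M. Feldman, \emph{Regularity of Lipschitz free boundaries in two-phase
problems for fully nonlinear elliptic equations}, Indiana Univ. Math. J. 50 (2001),
1171--1200.

\bibitem[FLS]{FLS} F. Ferrari, C. Lederman, S. Salsa, \emph{Recent results on nonlinear
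elliptic free boundary problems}, arXiv:2204.04942.

\bibitem[FV]{FV} L. Ferreri, B. Velichkov, \emph{Regularity for one-phase Bernoulli
problems with discontinuous weights and applications}, arXiv:2309.09283.

\bibitem[LS]{LS} P.-L. Lions, P. Souganidis, \emph{Well-posedness for multi-dimensional
junction problems with Kirchoff-type conditions}, Rend. Lincei Mat. Appl. 28 (2017),
807--816.

\bibitem[SCS]{SCS} M. Soria-Carro, P. R. Stinga, \emph{Regularity of viscosity solutions
to fully nonlinear elliptic transmission problems}, arXiv:2207.13772.

\bibitem[SS]{SS} L. Silvestre, B. Sirakov, \emph{Boundary regularity for viscosity
solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations
39 (2014), 1694--1717.

\bibitem[W1]{W1} P.-Y. Wang, \emph{Regularity of free boundaries of two-phase problems
for fully nonlinear elliptic equations of second order. I. Lipschitz free boundaries are
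$C^{1,\alpha}$}, Comm. Pure Appl. Math. 53 (2000), 799--810.

\bibitem[W2]{W2} P.-Y. Wang, \emph{Regularity of free boundaries of two-phase problems
for fully nonlinear elliptic equations of second order. II. Flat free boundaries are
Lipschitz}, Comm. Partial Differential Equations 27 (2002), 1497--1514.

\end{thebibliography}

\end{document}
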